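\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\title[The Calder\'on problem in rough cylinders]{The Calder\'on problem in transversally anisotropic geometries with rough coefficients and partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $(-\p_y^2-\Delta_g+V)u=0$ in a half-cylinder $\Omega\times(0,\infty)$, with Neumann-to-Dirichlet (ND) data on a subset $\Gamma$ of the base. Lin, Nakamura and Zimmermann recovered smooth $(g,V)$ from these data when $\Gamma$ is a smooth subdomain with connected complement. We recover $(\Omega,g,V)$ up to isometry, for bounded $V$, in two cases: $g$ is locally Lipschitz and $\Gamma$ is any set of positive measure; or $\dim\Omega=2$, $g$ is only bounded and measurable, and $\Gamma$ is any nonempty open set. For $y$-independent conductivities and $\dim\Omega\ge3$, the Lipschitz condition is sharp on the H\"older scale. The uniqueness proof has three steps.

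\textit{Step 1.} A blow-up and a moment problem give $g$, $V$ and the resolvent on $\Gamma$.

\textit{Step 2.} For Lipschitz metrics, sharp unique continuation for waves from measurable sets turns the resolvent data into an isometry.

\textit{Step 3.} In the plane, waves are replaced by a continuation of Green functions at fixed frequency, valid for nonnegative potentials in $L^p$ with $p>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on's problem asks whether boundary measurements determine the coefficients of an elliptic equation. For smooth metrics on compact manifolds of dimension at least three, uniqueness from one open boundary patch was recently announced in \cite{OAI1}. For bounded measurable conductivities in dimension three, nonuniqueness was announced in \cite{OAI2}. It is therefore natural to ask how much regularity is needed.

We study this question for the cylindrical model of Lin, Nakamura and Zimmermann \cite{LNZ}. Their main theorem recovers a smooth metric and a smooth nonnegative potential from measurements on a smooth subdomain $\Gamma\Subset\Omega$ of the base, provided that $\Omega\setminus\ol\Gamma$ is connected.

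\subsection{Mathematical formulation}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Let $g$ be a bounded, measurable, uniformly elliptic metric on $\Omega$, and let $V\in L^\infty(\Omega)$ be real. Let $m>0$ be a weight with $m^{\pm1}\in L^\infty(\Omega)$. Put
\[
Lu=-m^{-1}\p_i(mg^{ij}\p_ju)+Vu,
\]
and let $P$ be the Dirichlet realization of $L$ in $L^2(\Omega,m\,dx)$. We call the coefficients \emph{admissible} if, in addition, the first eigenvalue of $P$ is positive. This holds whenever $V\ge0$. The choice $m=|g|^{1/2}$ gives $L=-\Delta_g+V$, the operator of \cite{LNZ}.

Let $\Gamma\subset\Omega$ be measurable. For $f\in L^2(\Gamma)$, extended by zero, let $u_f$ be the $H^1$ solution of
\begin{equation}\label{eq:main}
\begin{cases}
(-\p_y^2+L)u=0&\text{in }\Omega\times(0,\infty),\\
-\p_yu=f&\text{on }\Omega\times\{0\},\\
u=0&\text{on }\p\Omega\times(0,\infty).
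\end{cases}
\end{equation}
The partial ND map is the bounded operator $\Lambda^\Gamma f=u_f(\cdot,0)|_\Gamma$ on $L^2(\Gamma)$. If $\Gamma$ is open, it is determined by its values on $C_c^\infty(\Gamma)$.

\medskip
\noindent\textbf{(IP)} \emph{For which coefficients and which sets $\Gamma$ does $\Lambda^\Gamma$ determine $(\Omega,g,V)$?}

\begin{theorem}[Global recovery]\label{thm:main}
For $j=1,2$, let $(g_j,V_j)$ be admissible on $\Omega_j\subset\R^n$, with $m_j=|g_j|^{1/2}$. Let $\Gamma\subset\Omega_1\cap\Omega_2$, and assume one of the following:
\begin{enumerate}
\item[(a)] each $g_j$ is locally Lipschitz, and $\Gamma$ is measurable with $|\Gamma|>0$;
\item[(b)] $n=2$, and $\Gamma$ is open and nonempty.
\end{enumerate}
If $\Lambda_1^\Gamma=\Lambda_2^\Gamma$, then there is a bi-Lipschitz homeomorphism $\Psi\colon\ol\Omega_1\to\ol\Omega_2$ such that
\[
\Psi=\mathrm{Id}\ \text{ a.e. on }\Gamma,\qquad g_1=\Psi^*g_2\ \text{ and }\ V_1=V_2\circ\Psi\ \text{ a.e. in }\Omega_1 .
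\]
\end{theorem}

Conversely, every such $\Psi$ preserves the ND map. If the metrics and the domains are smooth, then $\Psi$ is smooth up to the boundary, by the Myers--Steenrod theorem and boundary normal coordinates. Thus Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{LNZ}. The heat kernel on $\Gamma\times\Gamma$ determines $\Lambda^\Gamma$, so the theorem also solves Gel'fand's interior problem under the same hypotheses.

For $V=0$ and a general weight, \eqref{eq:main} is the conductivity equation with conductivity $m\diag(g^{-1},1)$. In this class we find the regularity threshold.

\begin{theorem}[Conductivities]\label{thm:cond}
Let $V_1=V_2=0$.
\begin{enumerate}
\item[(a)] Let $g_j,m_j$ be admissible and locally Lipschitz on $\Omega_j$, and let $\Gamma\subset\Omega_1\cap\Omega_2$ have positive measure. If $\Lambda_1^\Gamma=\Lambda_2^\Gamma$, then there are a constant $c>0$ and a bi-Lipschitz homeomorphism $\Psi\colon\ol\Omega_1\to\ol\Omega_2$, equal to the identity a.e. on $\Gamma$, such that $g_1=\Psi^*g_2$ and $\Psi^*(m_2dx)=c\,m_1dx$.
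\item[(b)] For every $n\ge3$, assertion \textup{(a)} fails for some coefficients which belong to $C^\alpha$ for all $\alpha<1$, with $\Omega_1=\Omega_2$ and $\Gamma$ balls.
\end{enumerate}
\end{theorem}

The proof in \cite{LNZ} follows the treatment of the fractional anisotropic problem in \cite{FGKU}; see \cite{CR,FKU} for later developments. It ends with the boundary control method \cite{BK,KOP}, which rests on Tataru's unique continuation theorem \cite{Tat}. That method was extended to metrics of Zygmund class $C^2_*$ in \cite{AKKLT}. The closest low regularity result we know is due to Honda and Lu \cite{HL}. They recover a compact space with Lipschitz regular part from the heat kernel on an open set, without a potential and under a synthetic lower Ricci bound, which makes geodesics non-branching. Theorem~\ref{thm:main}(a) needs no curvature bound, allows a potential, and allows $\Gamma$ to be nowhere dense.

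Theorem~\ref{thm:main}(b) assumes no continuity of $g$, so Tataru's theorem is not available. In the plane, bounded anisotropic conductivities are determined by full data \cite{ALP}. The partial data theorems of \cite{IUY,GT} require much smoother coefficients than those that arise here. Theorem~\ref{thm:cond}(b) adapts a construction of Daud\'e, Kamran and Nicoleau \cite{DKN}, using Mandache's example \cite{Man}.

The ideal statement would be Theorem~\ref{thm:main} for all admissible $(g,V)$ and all $\Gamma$ of positive measure. We do not obtain it. For metrics which are not locally Lipschitz, we leave open the case $n\ge3$ and the case of a planar $\Gamma$ without interior points. Theorem~\ref{thm:cond}(b) shows that the analogous statement for conductivities is false, but its example has $m\neq|g|^{1/2}$.

\subsection{Strategy of proof}

\textit{Step 1. From the ND map to the resolvent.} A blow-up at Lebesgue points gives $g$ on $\Gamma$. The symmetry and positivity of $\Lambda^\Gamma$ give $V$ on $\Gamma$ up to a constant. A variant of the moment argument in \cite{FGKU,LNZ} removes this constant and recovers the resolvent.

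\textit{Step 2. Lipschitz metrics.} We prove sharp unique continuation for waves from measurable sets. The proof combines Robbiano's Gaussian transform \cite{Rob} with the elliptic estimates of \cite{GL,LM1}. For open sets this is Tataru's theorem, which is used at Lipschitz regularity in \cite{HL}; for related strong uniqueness results see \cite{Leb,Ves}. We then work with the algebra generated by distance functions, in the spirit of \cite{BD}. It is enlarged by local steps, so branching of geodesics does no harm.

\textit{Step 3. The plane.} In isothermal coordinates the potential is only in $L^p$ for some $p>1$. Using Carleman formulas with harmonic weights, we continue the Green function of one operator as a solution of the other. The continuation has exactly one singular point, and this point defines the isometry. Identifying points through the values of harmonic functions is the idea of the Poisson embedding \cite{LLS}. Mixed Green functions are also continued, by a different method, in \cite{OAI1}.

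\subsection{Organization of the paper}

Section~\ref{sec:pre} collects the tools. Sections~\ref{sec:bd} and~\ref{sec:nonlocal} contain Step~1. Section~\ref{sec:wave} proves Theorems~\ref{thm:main}(a) and~\ref{thm:cond}, and Section~\ref{sec:plane} proves Theorem~\ref{thm:main}(b).

\section{Preliminaries}\label{sec:pre}

\subsection{The resolvent and the ND map}

We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega,m\,dx)$, and $R(s)=(P+s)^{-1}$ for $s\ge0$. The form
\[
\E(u,v)=\int_\Omega(g^{ij}\p_iu\,\p_jv+Vuv)\,m\,dx
\]
is coercive on $H^1_0(\Omega)$ by admissibility. Expanding in eigenfunctions gives $u_f=e^{-y\sqrt P}P^{-1/2}f$. Hence
\begin{equation}\label{eq:ND}
\Lambda^\Gamma f=(P^{-1/2}f)|_\Gamma,\qquad P^{-1/2}=\frac1\pi\int_0^\infty R(s)\,\frac{ds}{\sqrt s}.
\end{equation}
Since $\Omega$ is connected, the first eigenvalue is simple with a positive eigenfunction, and
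\begin{equation}\label{eq:pos}
\langle R(s)f,f'\rangle>0\qquad\text{for all nonzero }f,f'\ge0 .
\end{equation}

The next two lemmas are classical.

\begin{lemma}\label{lem:agmon}
If $\phi$ is Lipschitz, $|d\phi|_g\le1$ a.e., and $\tau\ge0$, then
\[
\|e^{\tau\phi}R(\tau^2)f\|_{H^1}\le C\|e^{\tau\phi}f\|_{L^2},
\]
with $C$ independent of $\tau$ and $\phi$.
\end{lemma}

\begin{proof}
Let $w=e^{\tau\phi}R(\tau^2)f$. Testing the equation with $e^{\tau\phi}w$ gives
$\E(w,w)+\tau^2\langle(1-|d\phi|_g^2)w,w\rangle=\langle e^{\tau\phi}f,w\rangle$. Now use coercivity.
\end{proof}

\begin{lemma}\label{lem:laplace}
If $e^{-t}F\in L^1(0,\infty)$ and $\int_0^\infty e^{-\lambda t}F(t)\,dt=O(e^{-a\lambda})$ as $\lambda\to+\infty$, then $F=0$ a.e. on $(0,a)$.
\end{lemma}

\begin{proof}
The entire function $\int_0^ae^{\lambda(a-t)}F(t)\,dt$ has exponential type. It is bounded in the left half-plane and on the positive axis. By the Phragm\'en--Lindel\"of principle it is constant, and it tends to zero as $\lambda\to-\infty$.
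\end{proof}

\subsection{Propagation of smallness}

Let $v$ be a real solution of $\Div(\mathbf A\nabla v)=0$ near the origin of $\R^N$, where $\mathbf A$ is symmetric, uniformly elliptic and Lipschitz. Write $\mathbf B_r$ for the ball of radius $r$ about the origin. We use two known results.

The first is due to Logunov and Malinnikova \cite[Theorem~2.1 and Proposition~4.1]{LM1}. If $r\le1$, $v$ is a solution in $\mathbf B_{2r}$, and $E\subset\mathbf B_r$ satisfies $|E|\ge\delta|\mathbf B_r|$, then
\begin{equation}\label{eq:LM}
\sup_{\mathbf B_r}|v|\le C\big(\sup_E|v|\big)^\gamma\big(\sup_{\mathbf B_{2r}}|v|\big)^{1-\gamma}.
\end{equation}
Here $C$ and $\gamma\in(0,1)$ depend only on $N$, $\delta$, and the ellipticity and Lipschitz constants.

The second is the almost monotonicity of the frequency, due to Garofalo and Lin \cite{GL}; see also \cite{LM2}. Let $\mathbf A(0)=I$ and $v\not\equiv0$, and put
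\[
H(r)=r^{1-N}\int_{\p\mathbf B_r}\frac{\mathbf Az\cdot z}{|z|^2}v^2,\qquad
\mathcal N(r)=\frac{r^{2-N}}{H(r)}\int_{\mathbf B_r}\mathbf A\nabla v\cdot\nabla v .
\]
For small $r$, the function $e^{Cr}\mathcal N(r)$ is nondecreasing and $|(\log H)'-2\mathcal N/r|\le C$, with $C$ independent of $v$. For $r_1<r_2<r_3$ with $r_2^2=r_1r_3$, integration gives
\[
\log\frac{H(r_2)}{H(r_1)}\le e^{Cr_3}\log\frac{H(r_3)}{H(r_2)}+C' .
\]
Together with local boundedness of solutions, this has the following consequence. Fix $0<\rho_1<\rho<\rho_2<\rho_3$ with $\rho_2^2=\rho_1\rho_3$. Then for small $\eps$
\begin{equation}\label{eq:GL}
\sup_{\mathbf B_{\eps\rho}}|v|\le C\big(\sup_{\mathbf B_{\eps\rho_1}}|v|\big)^{\alpha_\eps}\big(\sup_{\mathbf B_{\eps\rho_3}}|v|\big)^{1-\alpha_\eps},
\qquad \alpha_\eps\to\tfrac12\ \text{ as }\eps\to0,
\end{equation}
where $C$ and $\alpha_\eps$ do not depend on $v$.

\section{Boundary determination}\label{sec:bd}

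In Sections~\ref{sec:bd} and~\ref{sec:nonlocal} we are given two admissible triples $(g_j,m_j,V_j)$ and a set $\Gamma$ of positive measure with $\Lambda:=\Lambda_1^\Gamma=\Lambda_2^\Gamma$. We call $f,f'\in L^2(\Gamma)$ \emph{separated} if they vanish outside two disjoint compact subsets of $\Gamma$.

\begin{lemma}\label{lem:commute}
Let $\theta\in L^\infty(\Gamma)$. If $\langle\Lambda f,\theta f'\rangle_1=\langle\Lambda(\theta f),f'\rangle_1$ for all separated $f,f'$, then $\theta$ is a.e. constant.
\end{lemma}

\begin{proof}
Otherwise there are $a\in\R$ and compact sets $K\subset\{\theta<a\}$ and $K'\subset\{\theta>a\}$ of positive measure. By \eqref{eq:ND} and \eqref{eq:pos},
\[
\langle\Lambda1_K,(\theta-a)1_{K'}\rangle_1>0>\langle\Lambda((\theta-a)1_K),1_{K'}\rangle_1 ,
\]
which contradicts the hypothesis.
\end{proof}

\begin{theorem}[Local boundary determination]\label{thm:bd}
Almost everywhere on $\Gamma$, the ratio $m_2/m_1$ is constant and $g_1=g_2$.
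\end{theorem}

\begin{proof}
The operator $\Lambda$ is symmetric for both weights, so Lemma~\ref{lem:commute} applies to $\theta=m_2/m_1$. Multiplying $m_2$ by a constant does not change $P_2$. We may therefore assume that $m_1=m_2$ on $\Gamma$.

Let $x_0$ be a density point of $\Gamma$ and a Lebesgue point of $g_j^{-1}$ and $m_j$, $j=1,2$. Translate $x_0$ to $0$ and drop the index $j$. For real $f\in C_c^\infty(\R^n)$ put $f_r=1_\Gamma\,f(\cdot/r)$. We claim that
\begin{equation}\label{eq:blow}
\lim_{r\to0}r^{-n-1}\langle\Lambda f_r,f_r\rangle=\frac{m(0)}{(2\pi)^n}\int_{\R^n}\frac{|\hat f(\xi)|^2}{|\xi|_{g(0)}}\,d\xi .
\end{equation}

Let $P_r$ be the operator on $\Omega/r$ with coefficients $g(r\cdot)$, $m(r\cdot)$ and $r^2V(r\cdot)$. Set
\[
v_r=(P_r+\tau^2)^{-1}(1_{\Gamma/r}f),\qquad F_r=m(r\cdot)1_{\Gamma/r}f,\qquad Q_r(\tau)=\int F_rv_r\,dx .
\]
By \eqref{eq:ND} and scaling, the quantity under the limit in \eqref{eq:blow} is $\frac2\pi\int_0^\infty Q_r(\tau)\,d\tau$.

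The form of $P_r$ is bounded below by $c\|\nabla v\|_{L^2}^2$, uniformly in $r$. So for fixed $\tau>0$ the functions $v_r$, extended by zero, are bounded in $H^1(\R^n)$. The coefficients converge in $L^2_{\rm loc}$, and hence $v_r\rightharpoonup(-\Delta_{g(0)}+\tau^2)^{-1}f$. This gives the pointwise limit of $Q_r$. By the variational principle, and since $F_r$ is bounded in $L^1\cap L^2$,
\[
0\le Q_r(\tau)\le C\int\frac{|\hat F_r|^2\,d\xi}{|\xi|^2+\tau^2}
\le C\int_{|\xi|<1}\frac{d\xi}{|\xi|^2+\tau^2}+\frac C{1+\tau^2}.
\]
The right side is integrable in $\tau$ because $n\ge2$. Dominated convergence proves \eqref{eq:blow}. As $f$ is arbitrary, $|\xi|_{g_1(0)}=|\xi|_{g_2(0)}$ for all $\xi$.
\end{proof}

From now on we normalize the weights so that $m_1=m_2$ on $\Gamma$. This is automatic when $m_j=|g_j|^{1/2}$.

\section{Inverse problem for the nonlocal equation}\label{sec:nonlocal}

By \eqref{eq:ND}, $\Lambda$ is the local source-to-solution map of $P^{1/2}$. We now pass from it to the resolvent. Throughout this section, either $\Gamma$ is open, or $g_j$ and $m_j$ are locally Lipschitz.

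\begin{lemma}\label{lem:local}
Let $\omega\subset\Omega_1\cap\Omega_2$ be open, and let $u_j\in H^1_{\rm loc}(\omega)$ with $L_ju_j\in L^2_{\rm loc}(\omega)$. If $u_1=u_2$ a.e. on $\Gamma\cap\omega$, then $L_1u_1-L_2u_2=(V_1-V_2)u_2$ a.e. on $\Gamma\cap\omega$.
\end{lemma}

\begin{proof}
For open $\Gamma$ this is immediate from Theorem~\ref{thm:bd}. In the Lipschitz case $u_j\in H^2_{\rm loc}$. If two Sobolev functions agree on a measurable set, their derivatives agree a.e. on that set. Apply this first to $u_j$, and then to $m_jg_j^{-1}\nabla u_j$.
\end{proof}

\begin{theorem}[Determination of the resolvent]\label{thm:res}
We have $V_1=V_2$ a.e. on $\Gamma$, and $R_1(s)f=R_2(s)f$ on $\Gamma$ for all $s>0$ and $f\in L^2(\Gamma)$.
\end{theorem}

\begin{proof}
Let $f,f'$ be separated, with $f$ vanishing outside the compact set $K$. Put $r_j(s)=\langle R_j(s)f,f'\rangle$. In $\Omega_j\setminus K$ we have $L_jR_j(s)f=-sR_j(s)f$. Apply Lemma~\ref{lem:agmon} with $\phi$ a small multiple of $\dist(\cdot,K)$. It shows that $R_j(s)f$ is $O(e^{-\eps\sqrt s})$ in $H^1$ on each relatively compact open subset of $\Omega_j\setminus K$, with $\eps>0$ depending on the subset. Hence, for $u_j=P_j^{-1/2}f$ and every polynomial $a$,
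\begin{equation}\label{eq:poly}
a(L_j)u_j=\frac1\pi\int_0^\infty a(-s)R_j(s)f\,\frac{ds}{\sqrt s}\quad\text{in }H^1_{\rm loc}(\Omega_j\setminus K).
\end{equation}

Taking $a(z)=z$ and using Lemma~\ref{lem:local}, we get
\[
\langle\Lambda f,(V_1-V_2)f'\rangle=\frac1\pi\int_0^\infty\big(r_2(s)-r_1(s)\big)\sqrt s\,ds .
\]
The right side is symmetric in $f$ and $f'$. By Lemma~\ref{lem:commute}, $V_1-V_2$ equals a constant $c$ on $\Gamma$. After exchanging the indices if necessary, $c\ge0$.

Lemma~\ref{lem:local} and induction now give $L_1^ku_1=(L_2+c)^ku_2$ a.e. on $\Gamma\setminus K$ for all $k\ge0$. By \eqref{eq:poly}, the function
\[
\nu(\sigma)=1_{\{\sigma>c\}}\frac{r_1(\sigma-c)}{\sqrt{\sigma-c}}-\frac{r_2(\sigma)}{\sqrt\sigma},\qquad\sigma>0,
\]
is orthogonal to all powers $(c-\sigma)^k$, and thus to all polynomials. It is integrable and is $O(e^{-\eps\sqrt\sigma})$ at infinity. So $\int_0^\infty\cos(\zeta\sqrt\sigma)\nu(\sigma)\,d\sigma$ is holomorphic for $|\operatorname{Im}\zeta|<\eps$ and has zero Taylor series at $0$. Uniqueness for the cosine transform gives $\nu=0$.

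If $c>0$, then $r_2$ vanishes on $(0,c)$. This contradicts \eqref{eq:pos} for nonzero $f,f'\ge0$. Thus $c=0$ and $r_1=r_2$.

Finally, consider the compact operator $B=1_\Gamma(R_1(s)-R_2(s))1_\Gamma$ on $L^2(\Gamma)$. By inner regularity, $1_{E'}B1_E=0$ for all disjoint measurable $E,E'\subset\Gamma$. Hence $B$ commutes with all indicator functions and is a multiplication operator. A compact multiplication operator on $L^2(\Gamma)$ is zero.
\end{proof}

\section{Inverse problem for wave equations}\label{sec:wave}

Until the last proof of this section, all metrics and weights are locally Lipschitz. Let $d$ be the distance defined by the $g$-lengths of curves in $\Omega$. Since $\Omega$ is a Lipschitz domain, $d$ is comparable to the Euclidean distance and extends to $\ol\Omega$. For measurable $A\subset\Omega$, let $A^*$ be the set of density points of $A$ in $\Omega$.

\subsection{Unique continuation from measurable sets}

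\begin{theorem}\label{thm:ucp}
Let $|A|>0$, $T>0$, $f\in L^2(\Omega)$ and $u(t)=\cos(t\sqrt P)f$. Then $u(t)=0$ on $A$ for all $|t|<T$ if and only if $f=0$ on $\{d(\cdot,A^*)<T\}$. Equivalently,
\begin{equation}\label{eq:control}
\ol{\operatorname{span}}\{\cos(t\sqrt P)f':|t|<T,\ f'\in L^2(A)\}=L^2(\{d(\cdot,A^*)<T\}).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $f=0$ on $\{d(\cdot,A^*)<T\}$, and let $f'\in L^2(A)$. Lemma~\ref{lem:agmon} with $\phi=d(\cdot,A^*)$ gives
\[
\int_0^\infty e^{-\tau t}\langle u(t),f'\rangle\,dt=\tau\langle f,R(\tau^2)f'\rangle=O(\tau e^{-\tau T}).
\]
By Lemma~\ref{lem:laplace} and evenness, $u(t)=0$ on $A$ for $|t|<T$.

For the converse, let $\T(x)$ be the supremum of all $t\in[0,T]$ such that $u=0$ on $(-t,t)\times B$ for some neighborhood $B$ of $x$. We show that $\T=T$ on $A^*$, that $\T$ is locally Lipschitz, and that $|d\T|_g\le1$ a.e. Since $g$ is continuous, $\T$ is then $1$-Lipschitz for $d$. Thus $\T>0$ on $\{d(\cdot,A^*)<T\}$, and $f=u(0)$ vanishes there.

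\smallskip
\textit{Step 1. The Gaussian transform.} For $s\in\R$ and $\lambda\ge1$ put
\[
w_{\lambda,s}(x,b)=\operatorname{Re}\int_\R e^{-\lambda(t-s-ib)^2/2}u(t,x)\,dt .
\]
The integral equals $\sqrt{2\pi/\lambda}\,e^{-P/(2\lambda)}\cos((s+ib)\sqrt P)f$. Therefore $(-\p_b^2+L)w_{\lambda,s}=0$ in $\Omega\times\R$.

Let $h$ solve $Lh=0$ with $h-1\in H^1_0(\Omega)$. By admissibility and Harnack's inequality $h>0$ in $\Omega$, and by elliptic regularity $h\in C^1(\Omega)$. Then $w_{\lambda,s}/h$ solves a divergence form equation with the locally Lipschitz matrix $mh^2\diag(g^{-1},1)$. So \eqref{eq:LM} and \eqref{eq:GL} apply to $w_{\lambda,s}$.

We use two further facts. If $\delta\ge0$ and $u=0$ on $(s-\delta,s+\delta)\times E$, then
\begin{equation}\label{eq:gauss}
\|w_{\lambda,s}(\cdot,b)\|_{L^2(E)}\le Ce^{\lambda(b^2-\delta^2)/2}.
\end{equation}
In the other direction, the substitution $\sigma=(t-s)^2/2$ and Lemma~\ref{lem:laplace} show that
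\begin{equation}\label{eq:back}
\begin{gathered}
\|w_{\lambda,s}(\cdot,0)\|_{L^2(E)}=O(e^{-\lambda\delta^2/2})\quad\text{implies}\\
u(s+t)+u(s-t)=0\ \text{ on }E\text{ for }|t|<\delta .
\end{gathered}
\end{equation}

\smallskip
\textit{Step 2. Propagation with a non-sharp speed.} For $x_0$ in a compact subset of $\Omega$ there are $r_0,C_0>0$ with the following property. Let $r\le r_0$, and let $E\subset B(x_0,r)$ satisfy $|E|\ge2^{-n}|B(x_0,r)|$. If $u=0$ on $(-t,t)\times E$, then $u(s)=0$ on $B(x_0,r)$ for $|s|<t-C_0r$.

To see this, center the balls $\mathbf B_\rho\subset\R^{n+1}$ at $(x_0,0)$. By \eqref{eq:gauss} with $\delta=C_0r$ and Chebyshev's inequality,
\[
|w_{\lambda,s}|\le C_re^{\lambda(1-C_0^2)r^2/2}
\]
on a subset of $E\times(-r,r)\subset\mathbf B_{2r}$ of at least half its measure. By \eqref{eq:gauss} with $\delta=0$ and local boundedness, $|w_{\lambda,s}|\le C_re^{25\lambda r^2/2}$ on $\mathbf B_{4r}$. Then \eqref{eq:LM} gives
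\[
\sup_{\mathbf B_{2r}}|w_{\lambda,s}|\le C_re^{\lambda(25-\gamma C_0^2)r^2/2},
\]
with $\gamma$ independent of $r$. Choose $C_0$ with $\gamma C_0^2>25$. Then \eqref{eq:back} gives $u(s)=0$ on $B(x_0,r)$.

Take $x_0\in A^*$ and $E=A\cap B(x_0,r)$, and let $r\to0$. This gives $\T(x_0)=T$. For general $x_0$, apply the property successively to the balls of radii $2^{-k}r,\dots,r/2,r$, starting from a large $k$. This gives $\T\ge\T(x_0)-2C_0r$ on $B(x_0,r)$. Hence $\T$ is locally Lipschitz.

\smallskip
\textit{Step 3. The sharp speed.} Suppose that $\T$ is differentiable at $x_0$ and $\kappa=|d\T(x_0)|_g>1$. Then $T_0=\T(x_0)$ lies in $(0,T)$. After an affine change of variables,
\[
x_0=0,\qquad g(0)=I,\qquad\T(x)=T_0-\kappa x^1+o(|x|).
\]
Because $\kappa>1$, we can choose
\[
\frac1{2\kappa}<\rho_1<\rho_2<\rho_3<\frac\kappa{1+\kappa^2},\qquad\rho_2^2=\rho_1\rho_3 .
\]
The function $M(\rho)=-\frac12(1-\kappa\rho)^2$ is strictly concave in $\log\rho$ on $[\rho_1,\rho_3]$, since $\rho M'(\rho)=\kappa\rho(1-\kappa\rho)$ decreases there. So there are $\rho_1<\rho'<\rho<\rho_2$ and $\eta>0$ with
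\begin{equation}\label{eq:concave}
\tfrac12\big(M(\rho_1)+M(\rho_3)\big)<-\tfrac12(1-\kappa\rho'+\eta)^2 .
\end{equation}

Let $\eps$ be small and $s=T_0-\eps$. For $|x|\le\eps\rho_3$ we have $\T(x)-s=\eps-\kappa x^1+o(\eps)>0$. By \eqref{eq:gauss}, local boundedness and a finite covering, for $i=1,3$,
\begin{align*}
\limsup_{\lambda\to\infty}\frac1\lambda\log\sup_{\mathbf B_{\eps\rho_i}}|w_{\lambda,s}|
&\le\max_{|x|^2+b^2\le\eps^2\rho_i^2}\frac{b^2-(\T(x)-s)^2}2\\
&=\eps^2M(\rho_i)+o(\eps^2).
\end{align*}
The equality holds because $\rho_i^2-\xi^2-(1-\kappa\xi)^2$ increases for $\xi<\kappa/(1+\kappa^2)$.

Fix $\eps$ small enough. Then \eqref{eq:GL} and \eqref{eq:concave} give
\[
\sup_{\mathbf B_{\eps\rho}}|w_{\lambda,s}|=O(e^{-\lambda\delta^2/2}),\qquad\delta=\eps(1-\kappa\rho'+\eta).
\]
On $\{|x|<\eps\rho\}$ we already know that $u(t)=0$ for $|t|\le s$. By \eqref{eq:back} and evenness, $u(t)=0$ there for $|t|<s+\delta$. Thus
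\[
\T(\eps\rho'e_1)\ge T_0-\kappa\eps\rho'+\eta\eps .
\]
For small $\eps$ this contradicts the expansion of $\T$.
\end{proof}

\subsection{Construction of the isometry}

Assume that $|\Gamma|>0$ and $\Lambda_1^\Gamma=\Lambda_2^\Gamma$. By Theorem~\ref{thm:res}, $P_1$ and $P_2$ have the same spectral measures on $L^2(\Gamma)$. So the rule $F(P_1)f\mapsto F(P_2)f$, for bounded Borel $F$ and $f\in L^2(\Gamma)$, defines a linear isometry. By \eqref{eq:control} with large $T$, its domain and range are dense. It extends to a unitary operator
\[
U\colon L^2(\Omega_1,m_1dx)\to L^2(\Omega_2,m_2dx),\qquad UP_1=P_2U,\qquad U|_{L^2(\Gamma)}=\mathrm{Id}.
\]

Call a measurable set $A\subset\Omega_1$ \emph{matched} if $U1_AU^*=1_{A'}$ for some measurable $A'\subset\Omega_2$. The matched sets form a $\sigma$-algebra $\mathcal M$ which contains the null sets. Call a set \emph{full} if it and all its measurable subsets are matched. The set $\Gamma$ is full. If $A$ is matched and $|A|>0$, then \eqref{eq:control} gives
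\begin{equation}\label{eq:dist}
U\,d_1(\cdot,A^*)\,U^*=d_2(\cdot,(A')^*)
\end{equation}
as multiplication operators, and $d_1(\cdot,A^*)$ is $\mathcal M$-measurable.

\begin{lemma}\label{lem:full}
If a full set $S$ has positive upper density at $x_0\in\Omega_1$, then some neighborhood of $x_0$ is full.
\end{lemma}

\begin{proof}
Choose affine coordinates with $x_0=0$ and $g_1(0)=I$, and write $B_r=B(0,r)$. For $z\in S^*$, apply \eqref{eq:dist} to $A=S\cap B(z,\eps)$ and let $\eps\to0$. This shows that $a_z=d_1(\cdot,z)$ is $\mathcal M$-measurable. By continuity the same holds for $z\in\ol{S^*}$, and in particular for $z=0$.

We claim that, for small $r$ and $z\in B_r$,
\begin{equation}\label{eq:grad}
\nabla a_z(x)=\frac{x-z}{|x-z|}+O(\sqrt r)\quad\text{for a.e. }x\in B_r .
\end{equation}
We use a standard comparison of chords; cf.~\cite{LY}. Let $\gamma\colon[0,l]\to\Omega_1$ be a unit speed shortest curve from $x$ to $z$. Since $g_1$ is Lipschitz,
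\[
|\gamma(t')-\gamma(t'')|_{g_1(x)}=|t'-t''|\,(1+O(t))\qquad\text{for }t',t''\in[0,t].
\]
Put $\omega(t)=(\gamma(t)-x)/t$. The parallelogram law gives $\omega(t/2)-\omega(t)=O(\sqrt t)$. Hence $\omega(2^{-k}l)$ converges to a $g_1(x)$-unit vector $\omega_0=\omega(l)+O(\sqrt l)$. If $a_z$ is differentiable at $x$, then $da_z(\omega_0)=-1$ and $|da_z|_{g_1}\le1$. So $\nabla a_z(x)=-g_1(x)\omega_0$, and \eqref{eq:grad} follows.

By the density assumption there is $\theta\in(0,1)$ such that, for some arbitrarily small $r$, the set $S^*\cap B_r$ is contained in no slab $\{|z\cdot e|<2\theta r\}$ with $|e|=1$. Fix such an $r$, small in terms of $\theta$. Given a unit vector $e$, choose $z\in S^*\cap B_r$ outside this slab. By \eqref{eq:grad}, $e\cdot\nabla a_z$ has a fixed sign and modulus at least $\theta/4$ a.e. in $B_{\theta r}$. Thus $a_z$ is strictly monotone on every segment in $B_{\theta r}$ parallel to $e$.

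It follows that the functions $a_z$, with $z$ in a countable dense subset of $S^*$, separate the points of $B_{\theta r}$. For small $\delta$, the compact set $\{a_0\le\delta\}$ lies in $B_{\theta r}$ and belongs to $\mathcal M$. A countable separating family of continuous functions generates its Borel $\sigma$-algebra. So this set is full.
\end{proof}

\begin{proposition}\label{prop:iso}
There is a bi-Lipschitz homeomorphism $\Psi\colon\ol\Omega_1\to\ol\Omega_2$ with $g_1=\Psi^*g_2$ a.e. and $\Psi=\mathrm{Id}$ a.e. on $\Gamma$. Moreover, $U^*v=\beta\,(v\circ\Psi)$, where $\beta>0$ a.e., $\beta=1$ on $\Gamma$, and $\beta^2m_1dx=\Psi^*(m_2dx)$.
\end{proposition}

\begin{proof}
The union $S$ of all full open sets is full. It is nonempty, by Lemma~\ref{lem:full} at a density point of $\Gamma$. If $S\ne\Omega_1$, some ball in $S$ touches $\p S$ at a point of $\Omega_1$. Lemma~\ref{lem:full} at that point gives a contradiction. So $\Omega_1$ is full, and the same argument applies to $U^*$. Therefore $\iota(a)=UaU^*$ is an isometric, weak-$*$ continuous algebra isomorphism from $L^\infty(\Omega_1)$ onto $L^\infty(\Omega_2)$.

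For $|A|>0$ we have
\[
\diam A^*=\sup\{\|1_A\,d_1(\cdot,B^*)\|_\infty:B\subset A,\ |B|>0\}.
\]
So \eqref{eq:dist} gives $\diam(A')^*=\diam A^*$. For $x\in\ol\Omega_1$ let $A_k=\Omega_1\cap B(x,1/k)$. The closures of the sets $(A_k')^*$ decrease to a single point $\Psi(x)\in\ol\Omega_2$, and $\iota(d_1(\cdot,x))=d_2(\cdot,\Psi(x))$. Since $d_1(x,x')=\|d_1(\cdot,x)-d_1(\cdot,x')\|_\infty$, the map $\Psi$ preserves distances. The same construction for $U^*$ gives its inverse.

Thus $\Psi$ is bi-Lipschitz, and $\Psi(\Omega_1)=\Omega_2$ by invariance of domain. At points of differentiability, $g_1=\Psi^*g_2$. The identity $\iota(a)=a\circ\Psi^{-1}$ holds for distance functions, and hence for all $a\in L^\infty$. Since $\iota(1_A)=1_A$ for $A\subset\Gamma$, we get $\Psi=\mathrm{Id}$ a.e. on $\Gamma$.

With $\beta=U^*1$ it follows that $U^*v=\beta\,(v\circ\Psi)$ and that $\beta=1$ on $\Gamma$. Unitarity gives the relation between the measures. Finally, $U^*$ maps the first eigenfunction of $P_2$ to a first eigenfunction of $P_1$. So $\beta$ has a fixed sign, which is positive.
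\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}(a) and \ref{thm:cond}}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The isometry $\Psi$ preserves the Riemannian measures, so $\beta=1$. Hence $\E_1(v\circ\Psi,v\circ\Psi)=\E_2(v,v)$ for all $v\in H^1_0(\Omega_2)$. The gradient terms agree because $g_1=\Psi^*g_2$. Therefore $V_1=V_2\circ\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
(a) Let $\chi\in C_c^\infty(\Omega_2)$ equal $1$ on an open set $\omega$. Then $\chi$ is in the domain of $P_2$, and $P_2\chi=0$ in $\omega$. Applying $U^*$ gives $L_1\beta=0$ in $\Psi^{-1}(\omega)$, and hence in all of $\Omega_1$. The solution $\beta-1$ vanishes on $\Gamma$. By \eqref{eq:LM} and connectedness it vanishes identically. This proves (a), where $c$ is the constant from Theorem~\ref{thm:bd}.

(b) Mandache \cite{Man} constructed a symmetric uniformly elliptic matrix $A$ on $\R^3$, H\"older continuous of every order less than one, and a smooth solution $w$ of $\Div(A\nabla w)=0$ whose support is a half-space. Adding variables gives the same in $\R^n$, $n\ge3$. Let $\Omega$ be a ball centered on the boundary of $\supp w$, and let $\Gamma\Subset\Omega\setminus\supp w$ be a ball. Put
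\[
g_1=g_2=A^{-1},\qquad m_1=1,\qquad m_2=\beta^2,\qquad\beta=1+\eps w .
\]
Choose $\eps$ so that $\beta>0$ on $\ol\Omega$ and $\int_\Omega\beta^2\ne|\Omega|$. Since $\Div(A\nabla\beta)=0$,
\[
\int A\nabla(\beta v)\cdot\nabla(\beta v)=\int\beta^2A\nabla v\cdot\nabla v\qquad\text{for }v\in H^1_0(\Omega).
\]
So multiplication by $\beta$ is a unitary equivalence of $P_2$ with $P_1$, and it is the identity on $\Gamma$. The ND maps therefore agree. A map $\Psi$ as in (a) would have $c=1$, because $m_1=m_2$ on $\Gamma$. It would then force $\int_\Omega\beta^2=|\Omega|$, which is false.
\end{proof}

\section{Inverse problem in the plane}\label{sec:plane}

We deduce Theorem~\ref{thm:main}(b) from the following result at fixed frequency. In this section $L$ denotes $-\Delta+q$, and $y$ denotes a point of the plane.

\begin{theorem}\label{thm:plane}
Let $X_1,X_2\subset\C$ be bounded smooth domains, and let $0\le q_j\in L^p(X_j)$ with $p>1$. Let $G_j$ be the Dirichlet Green function of $L_j=-\Delta+q_j$. Suppose that $O\Subset X_1$ is a disc, that $\Theta\colon O\to X_2$ is injective and holomorphic, and that
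\[
G_1(x,z)=G_2(\Theta(x),\Theta(z))\qquad\text{for distinct }x,z\in O.
\]
Then $\Theta$ extends to a biholomorphic map $X_1\to X_2$, and $q_1=|\Theta'|^2\,q_2\circ\Theta$.
\end{theorem}

\subsection{Carleman estimates and continuation}

We drop the index $j$, assume $p<2$, and write $G$ also for the solution operator. The Green function is symmetric and positive, and $G(x,z)+\frac1{2\pi}\log|x-z|$ is locally bounded.

The function $h=1-Gq\in W^{2,p}(X)$ solves $Lh=0$. It is positive on $\ol X$ by the maximum principle and Harnack's inequality. Put $b=2\nabla\log h$. Then $b\in L^{p_*}(X)$ with $p_*=2p/(2-p)>2$. For $v=u/h$, the equation $Lu=f$ becomes
\begin{equation}\label{eq:drift}
-\Delta v-b\cdot\nabla v=f/h .
\end{equation}
The operator on the left is an injective compact perturbation of $-\Delta\colon H^2\cap H^1_0\to L^2$. Thus $Gf/h\in H^2(X)$ for $f\in L^2(X)$.

We also use the similarity principle \cite{Vek}. If $F\in H^1$ satisfies $|\bar\p F|\le|b||F|$ in a disc, then $F=e^\sigma F_0$ with $F_0$ holomorphic and $\|\sigma\|_\infty\le C\|b\|_{L^{p_*}}$. Applied to $F=\p v$, it shows that solutions of $Lu=0$ have unique continuation from open sets.

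Fix smooth Jordan domains $D\Subset D'\Subset X$, and let $A=D'\setminus\ol D$. Our space of real weights is
\[
\W(X)=\{\phi\in C^\infty(\ol X):\ \supp\Delta\phi\subset D,\ \ \p_\nu\phi=0\text{ on }\p X\}.
\]
Norms without a subscript are $L^2(X)$ norms.

\begin{lemma}\label{lem:weights}
The weights separate the points of $\ol X$, and their gradients span $\R^2$ at each point of $X\setminus\ol D$. For $\phi\in\W(X)$ and $c\in\R$, every component of $X\cap\{\phi>c\}$ meets $D$.
\end{lemma}

\begin{proof}
Let $N$ be the Neumann function of $X$. Up to constants, the weights are the functions $\int N(\cdot,z)\mu(z)\,dz$, with $\mu\in C_c^\infty(D)$ of mean zero. If one of the first two assertions failed, then $N(x,\cdot)-N(x',\cdot)$ with $x\ne x'$, or $\xi\cdot\nabla_xN(x,\cdot)$ with $\xi\ne0$, would be constant in $D$. These functions are harmonic away from their poles and unbounded, so this is impossible.

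If a component $S$ misses $D$, test the Neumann problem with $(\phi-c)1_S$. This gives $\nabla\phi=0$ in $S$. Then $S$ is also relatively closed, so $S=X$, a contradiction.
\end{proof}

\begin{lemma}[Carleman estimate]\label{lem:carleman}
Let $f\in L^2(X)$, and suppose that $v=Gf/h$ vanishes in $D$. Then, for all $\phi\in\W(X)$,
\begin{equation}\label{eq:carl}
\|e^\phi v\|+\|e^\phi\nabla v\|\le C\|e^\phi f\| .
\end{equation}
If moreover $f\in L^2(A)$ and $K\subset X\setminus\ol{D'}$ is compact, then
\begin{equation}\label{eq:carlpt}
\sup_Ke^\phi(|v|+|\nabla v|)\le C_K\|e^\phi f\| .
\end{equation}
The constants do not depend on $\phi$ or $f$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the curvature of $\p X$. Solve
\[
\Delta\psi=1+|b|^2-c1_D\ \text{ in }X,\qquad\p_\nu\psi=\kappa\ \text{ on }\p X,
\]
with $c$ fixed by the compatibility condition. Then $\psi\in W^{2,p_*/2}(X)$ is bounded. Put $\varphi=\phi+\psi$. The metric $\hat g=e^{-2\varphi}|dx|^2$ has Gauss curvature $\hat K=e^{2\varphi}\Delta\varphi$ and geodesic boundary.

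For smooth $\varphi$, and smooth $v$ vanishing on $\p X$, Reilly's formula \cite{Rei} reads
\[
\int_X\big((\Delta_{\hat g}v)^2-|\operatorname{Hess}_{\hat g}v|^2_{\hat g}\big)\,dV_{\hat g}=\int_X\hat K|dv|^2_{\hat g}\,dV_{\hat g}.
\]
Since $|\operatorname{Hess}_{\hat g}v|_{\hat g}^2\ge\frac12(\Delta_{\hat g}v)^2$, we obtain
\[
2\int_Xe^{2\varphi}\Delta\varphi\,|\nabla v|^2\le\int_Xe^{2\varphi}|\Delta v|^2 .
\]
This extends to our $v$ and $\varphi$ by approximating $v$ in $H^2\cap H^1_0$ and $\Delta\psi$ in $L^{p_*/2}$. Outside $D$ we have $\Delta\varphi=1+|b|^2$. By \eqref{eq:drift}, $|\Delta v|^2\le2|f/h|^2+2|b|^2|\nabla v|^2$. The terms containing $|b|^2$ cancel, and the gradient bound in \eqref{eq:carl} follows.

Next take $\varphi=\phi+|x|^2$, so that $\Delta\varphi=4$ outside $D$. Integration by parts gives
\[
\int e^{2\varphi}(4+2|\nabla\varphi|^2)v^2=-2\int e^{2\varphi}v\,\nabla\varphi\cdot\nabla v
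\le\int e^{2\varphi}\big(2|\nabla\varphi|^2v^2+\tfrac12|\nabla v|^2\big).
\]
This completes the proof of \eqref{eq:carl}.

On a disc $B\Subset X\setminus\ol{D'}$, write $\phi=\operatorname{Re}Z$ with $Z$ holomorphic. The function $F=e^Z\p v$ satisfies $|\bar\p F|\le|b||F|$. The similarity principle gives $\sup_{B/2}|F|\le C\|F\|_{L^2(B)}$. Since $v$ is real, $|\bar\p(e^Zv)|=|F|$. The Cauchy--Pompeiu formula then gives
\[
\sup_{B/4}|e^Zv|\le C\big(\|e^\phi v\|+\sup_{B/2}|F|\big).
\]
Now \eqref{eq:carlpt} follows from \eqref{eq:carl}.
\end{proof}

\begin{lemma}[Carleman formula]\label{lem:formula}
Let $y\in X\setminus\ol{D'}$. There are sources $f^\phi\in L^2(A)$, $\phi\in\W(X)$, such that
\[
Gf^\phi=G(\cdot,y)\ \text{ in }D,\qquad\|e^\phi f^\phi\|\le C(1+\|\nabla\phi\|_\infty)e^{\phi(y)},
\]
with $C$ independent of $\phi$. If $\nabla\phi(y)\ne0$, then also $\|e^{t\phi}f^{t\phi}\|\le C_\phi e^{t\phi(y)}$ for all $t\ge1$.
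\end{lemma}

\begin{proof}
Let $u=Gf$ with $f\in L^2(D)$. Let $\chi$ be smooth, equal to $0$ near $\ol D$ and to $1$ near $\ol X\setminus D'$. Then $L(\chi u)=-2\nabla\chi\cdot\nabla u-u\Delta\chi$ is supported in $A$. Since $q\ge0$, Caccioppoli's inequality gives
\[
\|e^{-\phi}L(\chi u)\|\le C(1+\|\nabla\phi\|_\infty)\|e^{-\phi}u\|_{L^2(A)} .
\]
Apply \eqref{eq:carlpt} to $v=\chi u/h$ with the weight $-\phi$. On a fixed disc around $y$ we get
\begin{equation}\label{eq:jensen}
|v|+|\nabla v|\le C(1+\|\nabla\phi\|_\infty)\,e^\phi\,\|e^{-\phi}u\|_{L^2(A)} .
\end{equation}

If $\nabla\phi(y)\neq0$, there is a short segment $\{y+\sigma e:0\le\sigma\le l\}$ on which $\phi\le\phi(y)-c\sigma$, with $c>0$. Use \eqref{eq:jensen} for $t\phi$, and integrate $\nabla v$ along this segment. This gives
\[
|v(y)|\le C_\phi\,t\Big(e^{-ctl}+\frac1{ct}\Big)e^{t\phi(y)}\|e^{-t\phi}u\|_{L^2(A)}
\le C_\phi'e^{t\phi(y)}\|e^{-t\phi}u\|_{L^2(A)} .
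\]

So $u|_A\mapsto u(y)$ is a bounded functional on a subspace of $L^2(A,e^{-2\phi}dx)$. Let $f^\phi$ be the function of least norm $\|e^\phi f^\phi\|$ such that $u(y)=\int_Af^\phi u$ for all these $u$. By the Riesz theorem it exists and satisfies both bounds. By the symmetry of $G$, the representation says that $Gf^\phi=G(\cdot,y)$ in $D$.
\end{proof}

\begin{lemma}[Continuation]\label{lem:cont}
Let $\mathcal V\subset\W(X)$ be a convex cone. Let $\ell$ be a linear functional and $[\,\cdot\,]$ a seminorm on its span, and let $w$ be a function on $D$. Suppose that for each $\phi\in\mathcal V$ there is $f^\phi\in L^2(A)$ with
\[
Gf^\phi=w\ \text{ in }D,\qquad\|e^\phi f^\phi\|\le C(1+[\phi])e^{\ell(\phi)} .
\]
Put $\Sigma_\phi=\{x\in\ol X:\phi(x)>\ell(\phi)\}$ and $\Sigma=\bigcup_{\phi\in\mathcal V}\Sigma_\phi$. Then there is a function $W$ on $\Sigma$ such that, for every $\phi\in\mathcal V$, $Gf^{t\phi}\to W$ locally in $H^1$ on $\Sigma_\phi$ as the integer $t$ tends to infinity. It satisfies $LW=0$ in $\Sigma\cap X$, $W=0$ on $\Sigma\cap\p X$, and $W=w$ in $\Sigma\cap D$.
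\end{lemma}

\begin{proof}
Write $\tilde\phi=\phi-\ell(\phi)$ and $v^\phi=Gf^\phi/h$. Each difference $v^\phi-v^{\phi'}$ vanishes in $D$. If $|\tilde\phi-\tilde\phi'|\le M$, then \eqref{eq:carl} gives
\begin{equation}\label{eq:tele}
\|e^{\tilde\phi}(v^\phi-v^{\phi'})\|+\|e^{\tilde\phi}\nabla(v^\phi-v^{\phi'})\|\le C_M(1+[\phi]+[\phi']).
\end{equation}
Fix $\delta>0$. On $\{\tilde\phi>\delta\}$, the function $v^{(t+1)\phi}-v^{t\phi}$ is therefore $O(te^{-t\delta})$ in $H^1$, and $f^{t\phi}\to0$ in $L^2$. Thus $Gf^{t\phi}=hv^{t\phi}$ converges on $\Sigma_\phi$ to a function with the stated properties.

To compare the limits for $\phi$ and $\phi'$, apply \eqref{eq:tele} to consecutive members of the chain $(t-i)\phi+i\phi'$, $i=0,\dots,t$. On $\{\min(\tilde\phi,\tilde\phi')>\delta\}$ this gives $v^{t\phi}-v^{t\phi'}=O(t^2e^{-t\delta})$ in $H^1$. Hence the limits agree on $\Sigma_\phi\cap\Sigma_{\phi'}$.
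\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Identify $O$ with $\Theta(O)$, and choose concentric discs $D\Subset D'\Subset O$. Under this identification, sources, potentials and Laplacians are multiplied by $|\Theta'|^2$. On $\ol{D'}$ this changes norms only by bounded factors. The hypothesis says that $G_1f=G_2f$ in $O$ for all sources $f\in L^2(D')$.

\smallskip
\textit{Step 1. The weights agree on $O$.} Given $\phi_1\in\W(X_1)$, let $\phi_2\in\W(X_2)$ have the same Laplacian in $D$. Then $\eta=\phi_1-\phi_2$ is harmonic in $O$. Add a constant to $\phi_2$ so that $\max_{\ol{D'}}\eta=0$.

Let $y\in O\setminus\ol{D'}$. Lemma~\ref{lem:formula} in $X_2$, for the weights $t\phi_2$, gives sources $f^t\in L^2(A)$. In $D$ they satisfy $G_1f^t=G_2f^t=G_1(\cdot,y)$. Since $\phi_1\le\phi_2$ on $A$,
\[
\|e^{t\phi_1}f^t\|\le C(1+t)e^{t\phi_2(y)} .
\]
Apply Lemma~\ref{lem:cont} in $X_1$ to the cone $\{t\phi_1:t\ge0\}$. It gives a solution $W$ of $L_1W=0$ in $\Sigma=\{\phi_1>\phi_2(y)\}$ which equals $G_1(\cdot,y)$ in $\Sigma\cap D$.

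Suppose that $\eta(y)>0$. Then $y\in\Sigma$, and the component of $\Sigma\cap X_1$ containing $y$ meets $D$ by Lemma~\ref{lem:weights}. Unique continuation gives $W=G_1(\cdot,y)$ in a punctured neighborhood of $y$. This is impossible, since $W$ is bounded there. So $\eta\le0$ in $O$, and $\eta=0$ by the maximum principle.

We have obtained a linear bijection $\phi_1\mapsto\phi_2$ from $\W(X_1)$ onto $\W(X_2)$ such that $\phi_1=\phi_2$ in $O$.

\smallskip
\textit{Step 2. The conformal map.} Let $y\in X_2\setminus\ol{D'}$. The sources given by Lemma~\ref{lem:formula} in $X_2$ satisfy the hypotheses of Lemma~\ref{lem:cont} in $X_1$, with
\[
\mathcal V=\W(X_1),\qquad\ell(\phi_1)=\phi_2(y),\qquad[\phi_1]=\|\nabla\phi_2\|_\infty,\qquad w=G_2(\cdot,y)|_D .
\]
Call the resulting solution $W_y$. Since $\mathcal V$ is a linear space, $\ol X_1\setminus\Sigma$ consists of the points $x$ such that
\begin{equation}\label{eq:point}
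\phi_1(x)=\phi_2(y)\qquad\text{for all }\phi_1\in\W(X_1).
\end{equation}
By Lemma~\ref{lem:weights} there is at most one such point. If there were none, then $W_y\in H^1_0(X_1)$ and $L_1W_y=0$, so $W_y=0$. But $W_y=G_2(\cdot,y)>0$ in $D$. Hence \eqref{eq:point} has a unique solution $x=\Phi(y)$. For $y\in O$, its unique solution is $x=y$.

This defines $\Phi\colon X_2\to\ol X_1$. It is continuous, because its graph is closed and $\ol X_1$ is compact. It is injective by Lemma~\ref{lem:weights}. By invariance of domain, $\Phi(X_2)\subset X_1$. Exchanging the indices gives an inverse, so $\Phi$ is a homeomorphism onto $X_1$.

If $y\notin\ol{D'}$, then $\Phi(y)\notin\ol{D'}$. Near $\Phi(y)$, two weights form harmonic coordinates by Lemma~\ref{lem:weights}. So \eqref{eq:point} shows that $\Phi$ is real-analytic near $y$. Thus $\Phi$ is real-analytic on $X_2$ and holomorphic on $O$. It is therefore biholomorphic, and $\Phi^{-1}$ extends $\Theta$. We now use it to identify $X_2$ with $X_1=X$. Then $\phi_1=\phi_2$ everywhere, and $W_y$ is defined on $\ol X\setminus\{y\}$.

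\smallskip
\textit{Step 3. The singularity is logarithmic.} Choose weights $\phi,\phi'$ which vanish at $y$ and have independent gradients there. Let $\omega\in\{\pm\phi,\pm\phi'\}$, and put $v^t=G_1f^{t\omega}/h_1$. By the last assertion of Lemma~\ref{lem:formula} and by \eqref{eq:carlpt},
\[
|\nabla(v^{t+1}-v^t)|\le Ce^{-t\omega}\quad\text{near }y,\qquad t=1,2,\dots
\]
Each $x$ near $y$ satisfies $\omega(x)\ge c|x-y|$ for one of the four choices of $\omega$. The function $v^1$ is $C^1$ near $y$. Summing the geometric series gives
\[
|\nabla(W_y/h_1)(x)|\le\frac C{|x-y|},\qquad\text{and hence}\qquad|W_y(x)|\le C\log\frac1{|x-y|}.
\]
Thus $W_y\in W^{1,s}_0(X)$ for all $1<s<2$, and $q_1W_y\in L^{p_1}$ for some $p_1>1$. The distribution $L_1W_y$ is supported at $y$. It contains no derivatives of $\delta_y$, because $\nabla W_y$ and $q_1W_y$ are integrable. So $L_1W_y=c(y)\delta_y$ for some number $c(y)$.

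The difference $W_y-c(y)G_1(\cdot,y)$ solves the homogeneous Dirichlet problem and has Laplacian in $L^{p_1}$. It therefore lies in $H^1_0$ and vanishes. Restricting to $D$, we conclude that
\begin{equation}\label{eq:mult}
G_2f=c\,G_1f\quad\text{in }X\setminus\ol{D'},\qquad\text{for all }f\in L^2(D).
\end{equation}

\smallskip
\textit{Step 4. The potentials agree.} Let $u_j=G_j1_D>0$. In $O$ we have $u_1=u_2$, so $q_1=q_2$ there. In $X\setminus\ol{D'}$, \eqref{eq:mult} shows that $v_f:=G_1f/u_1=G_2f/u_2$ for $f\in L^2(D)$. This function solves
\[
\Delta v_f+2\nabla\log u_j\cdot\nabla v_f=0,\qquad j=1,2 .
\]
Hence $\nabla\log(u_2/u_1)\cdot\nabla v_f=0$ a.e.

We claim that the gradients $\nabla v_f(y)$ span $\R^2$ at each $y\in X\setminus\ol{D'}$. The coefficient $u_1^2$ is H\"older continuous. By Schauder estimates, the solutions of $\Div(u_1^2\nabla v)=0$ in a sufficiently small disc around $y$, with boundary values $x^1$ and $x^2$, have independent gradients at $y$. Let $B$ be a smaller concentric disc. By the same estimates, it suffices to approximate in $L^2(B)$, by functions $G_1f$, any $u$ which solves $L_1u=0$ near $\ol B$.

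This is the usual Runge argument. If $\zeta\in L^2(B)$ is orthogonal to all $G_1f$, then $G_1\zeta$ vanishes in $D$, and hence outside $\ol B$. For a cutoff $\chi$ equal to $1$ near $\ol B$, we get $\int\zeta u=\int(G_1\zeta)\,L_1(\chi u)=0$. The claim follows.

So $u_2/u_1$ is locally constant in $X\setminus\ol{D'}$, and $q_1=\Delta u_1/u_1=\Delta u_2/u_2=q_2$ there. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

We use standard facts about quasiconformal maps, for which see \cite{AIM}. There is a quasiconformal homeomorphism $F_j$ of the Riemann sphere such that $X_j=F_j(\Omega_j)$ is a bounded smooth domain and $F_j$ is conformal on $\Omega_j$ from $g_j$ to the Euclidean metric.

To construct it, extend $g_j$ by the Euclidean metric and solve the Beltrami equation. The image of $\p\Omega_j$ is a finite union of disjoint quasicircles. For each of them in turn, map the side containing the domain conformally onto the unit disc, and extend this map quasiconformally to the sphere. Each step makes one boundary curve analytic and keeps the previous ones analytic.

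Let $\rho_j\,dx$ be the push-forward of $dV_{g_j}$ by $F_j$. Then $\rho_j>0$ a.e. By higher integrability of the Jacobian of $F_j^{-1}$, we have $\rho_j\in L^p(X_j)$ for some $p>1$. Composition with $F_j$ preserves $H^1_0$ and the Dirichlet integral. For $s>\max_j\|V_j\|_\infty$, the equation $(P_j+s)u=f$ becomes
\[
(-\Delta+q_j^s)(u\circ F_j^{-1})=\rho_j\,(f\circ F_j^{-1}),\qquad q_j^s=(V_j\circ F_j^{-1}+s)\rho_j\ge0 .
\]

By Theorem~\ref{thm:bd}, $g_1=g_2$ on $\Gamma$. So $\Theta=F_2\circ F_1^{-1}$ is holomorphic on $F_1(\Gamma)$, and $\rho_1=|\Theta'|^2\rho_2\circ\Theta$ there. By Theorem~\ref{thm:res}, the Green functions of $-\Delta+q_j^s$ correspond under $\Theta$ on $F_1(\Gamma)$.

Fix a disc $O\Subset F_1(\Gamma)$, and apply Theorem~\ref{thm:plane} for two values of $s$. By the identity theorem, both applications give the same biholomorphic extension $\widetilde\Theta\colon X_1\to X_2$ of $\Theta|_O$. Subtracting the two relations between the potentials gives
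\[
\rho_1=|\widetilde\Theta'|^2\rho_2\circ\widetilde\Theta,\qquad\text{and then}\qquad V_1\circ F_1^{-1}=V_2\circ F_2^{-1}\circ\widetilde\Theta .
\]

Put $\Psi=F_2^{-1}\circ\widetilde\Theta\circ F_1\colon\Omega_1\to\Omega_2$. This quasiconformal map is conformal from $g_1$ to $g_2$ and preserves Riemannian area. Hence $g_1=\Psi^*g_2$ a.e. Also $V_1=V_2\circ\Psi$. The differentials of $\Psi$ and $\Psi^{-1}$ are bounded, and the domains are Lipschitz. So $\Psi$ extends to a bi-Lipschitz map of the closures.

It remains to show that $\Psi$ fixes all of $\Gamma$. It fixes the open set $\Gamma_0=F_1^{-1}(O)$. Let $\mathcal G_j$ be the Green function of $P_j+s$. For $x\in\Gamma\setminus\Gamma_0$ and $z\in\Gamma_0$,
\[
\mathcal G_2(\Psi(x),z)=\mathcal G_1(x,z)=\mathcal G_2(x,z).
\]
By unique continuation in $z$, the functions $\mathcal G_2(\Psi(x),\cdot)$ and $\mathcal G_2(x,\cdot)$ have the same pole. Thus $\Psi(x)=x$. \qed

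\end{document}
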